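\documentclass[reqno]{amsart}

\theoremstyle{plain}
  \newtheorem{theo}{Theorem}
  \newtheorem{prop}{Proposition}
  \newtheorem{lemm}{Lemma}
\theoremstyle{remark}
  \newtheorem{rema}{Remark}
  \newtheorem{exam}{Example}

\newcommand\goe{\mathfrak g}
\newcommand\zoe{\mathfrak z}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\DeclareMathOperator\Ham{Ham}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\per{per}
\DeclareMathOperator\Fl{Fl}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\SU{SU}

\begin{document}

\title[Integrability of Roger's cocycles]{Integrability of the central extensions of Hamiltonian vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The central extensions of the Lie algebra of Hamiltonian vector fields on a
closed symplectic manifold $M$ are classified by $H^1(M;\R)$. We study which of
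them come from Lie groups. By transgressing a Chern--Simons form along
hypersurfaces, we identify their periods with characteristic numbers of
Hamiltonian bundles over $S^3$. It follows that the universal central extension
integrates whenever the symplectic class is rational or vanishes on $\pi_2(M)$.
In general it does not integrate. For $T^2\times S^2\times S^2$ it does so
exactly when the squared areas of the two spheres are commensurable.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed connected symplectic manifold $(M,\omega)$ of dimension $2n$.
Roger \cite{R95} attached to each class $a\in H^1(M;\R)$ a central extension of
the Lie algebra of Hamiltonian vector fields and claimed that there are no
others. This was proved by Janssens and Vizman \cite{JV16}. Our subject is the
corresponding problem for groups. Which of these extensions integrate to
$\Ham(M,\omega)$? Does the universal central extension always belong to a Lie
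group?

For exact volume preserving diffeomorphisms the extensions were integrated by
Ismagilov \cite{I96} and by Haller and Vizman \cite{HV04}, see also
\cite{DJNV21}. The method of \cite{HV04} is to transgress a closed form on the
ambient manifold to a closed $2$--form on a non-linear Grassmannian. Integrality
passes from the first form to the second, and this produces the group
extension. Applied to the powers of $\omega$ it yields only trivial extensions
of the Lie algebra of Hamiltonian vector fields. The closest earlier result on
Roger's extensions that we know of is \cite{JV18}, where $[\omega]$ is assumed
integral and the method is applied to the volume form of a prequantum bundle.
It covers classes $a$ obtained by integration over the fiber of that bundle.
By the Gysin sequence these satisfy $a\cup[\omega]=0$, so on a K\"ahler manifold
with $n\geq2$ they all vanish.

Our argument also involves a transgression, on a different ambient manifold. A family of
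Hamiltonian diffeomorphisms parametrized by $B$ determines a closed
$(2n+1)$--form on $B\times M$. Its transgression along a hypersurface of $M$ is
Roger's cocycle. From this we obtain our first theorem, which expresses every
period of the cocycle as a characteristic number of a Hamiltonian bundle over
$S^3$. No assumption on $\omega$ is needed. Together with a theorem of Neeb
\cite{N02} it gives a necessary and sufficient condition for integrability.

We then evaluate this condition in three situations. If $[\omega]$ is a multiple
of an integral class, a lattice of full rank in $H^1(M;\R)$ integrates, and so
does the universal central extension. This settles the prequantizable case. If
$\omega$ vanishes on $\pi_2(M)$, all periods are zero and every class
integrates.

The third situation shows that the second question above has a negative answer
in each dimension $2n\geq6$. Let $W$ be a closed K\"ahler manifold with $b_1>0$
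and let $M=W\times S^2\times S^2$, with spheres of areas $\lambda_1$ and
$\lambda_2$. If $\lambda_1^2/\lambda_2^2$ is irrational, then no non-zero class
integrates, and the universal central extension is not the Lie algebra of any
regular Lie group. For $W=T^2$ this is the only obstruction, and we compute all
periods. We do not know whether integrability can fail in dimension four.

\section{Transgression along hypersurfaces}

From now on $(M,\omega)$ is closed, connected and of dimension $2n$. We write
$G:=\Ham(M,\omega)$, a regular Lie group by \cite[\S43]{KM97}. Via
$i_{X_f}\omega=df$ we identify its Lie algebra $\goe$ with the space of smooth
functions having zero integral. This Lie algebra is perfect \cite{C70}. All
cocycles are understood to be continuous.

A closed $1$--form $\alpha$ and a closed oriented hypersurface $N\subseteq M$
define the cocycles
$$
\psi_\alpha(f,g):=\int_M\alpha\wedge f\,dg\wedge\omega^{n-1}
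\quad\text{and}\quad
\psi_N(f,g):=\int_Nf\,dg\wedge\omega^{n-1}.
$$
We call $\alpha$ dual to $N$ if $\int_N\eta=\int_M\alpha\wedge\eta$ for all
closed $(2n-1)$--forms $\eta$. In this case the difference of the two currents
is of the form $\eta\mapsto h(d\eta)$ for some current $h$. Since
$df\wedge dg\wedge\omega^{n-1}$ is a constant multiple of $\{f,g\}\omega^n$, the
cocycle $\psi_N-\psi_\alpha$ is then a coboundary. Likewise the class of
$\psi_\alpha$ depends only on $a=[\alpha]$, and we write $\psi_a$ for any
representative. Every integral class $a$ is dual to some hypersurface.

The result of \cite{JV16} says that $a\mapsto[\psi_a]$ is an isomorphism
$H^1(M;\R)\to H^2(\goe;\R)$, and that for a basis $a_1,\dotsc,a_k$ the
$\R^k$--valued cocycle $(\psi_{a_1},\dotsc,\psi_{a_k})$ defines the universal
central extension of $\goe$.

Let $B$ be a finite dimensional manifold and $\sigma:B\to G$ a smooth map. Its
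left logarithmic derivative is a $\goe$--valued $1$--form $F$ on $B$. We regard
$F$ also as an ordinary $1$--form on $B\times M$, and we omit pull backs along
projections from the notation. Put
$$
\Phi:B\times M\to M,\qquad\Phi(z,x):=\sigma_z(x).
$$
The following formula is familiar from the theory of Hamiltonian bundles.

\begin{lemm}\label{pull}
On $B\times M$ we have $\Phi^*\omega=\omega-dF$.
\end{lemm}

\begin{proof}
For $v\in T_zB$ and $w\in T_xM$ one has
$T\Phi(v,w)=T\sigma_z(w+X_{F(v)})$. Hence the $2$--form
$c:=\Phi^*\omega-\omega+dF$ vanishes as soon as one argument is tangent to $M$.
As $c$ is closed, the function
$$
c(v,v')=\omega(X_{F(v)},X_{F(v')})+(d_BF)(v,v')
$$
is constant on $M$. Both summands have zero integral, so $c=0$.
\end{proof}

Define a $(2n+1)$--form of Chern--Simons type on $B\times M$ by
\begin{equation}\label{beta}
\beta:=F\wedge\sum_{j=0}^n\omega^{n-j}\wedge(\Phi^*\omega)^j.
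\end{equation}
By Lemma~\ref{pull} we have $d\beta=\omega^{n+1}-\Phi^*\omega^{n+1}$. Both terms
vanish for dimensional reasons, so $\beta$ is closed.

Following \cite{HV04}, it induces a closed $2$--form $\tilde\beta$ on the
Grassmannian $\Gr_{2n-1}(B\times M)$ of closed oriented submanifolds of
dimension $2n-1$. At a submanifold $S$ it is given by
$\tilde\beta(Y_1,Y_2)=\int_Si_{Y_2}i_{Y_1}\beta$. A hypersurface $N\subseteq M$
provides the map
$$
\iota_N:B\to\Gr_{2n-1}(B\times M),\qquad z\mapsto\{z\}\times N.
$$
For a cocycle $\psi$ let $\psi^l$ be the left invariant $2$--form on $G$ with
value $\psi$ at the identity.

\begin{prop}\label{trans}
We have $\iota_N^*\tilde\beta=n(n+1)\,\sigma^*\psi_N^l$.
\end{prop}

\begin{proof}
In local coordinates on $B$ write $F=\sum_iF_i\,dz_i$. Only the part of $\beta$
containing exactly two of the $dz_i$ contributes. Insert
$\Phi^*\omega=\omega-d_MF-d_BF$ in \eqref{beta} and use
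$\sum_{j=0}^nj=\binom{n+1}2$. This part is then seen to be
$$
-\binom{n+1}2F\wedge d_MF\wedge\omega^{n-1}
=\binom{n+1}2\sum_{i,l}dz_i\wedge dz_l\wedge F_i\,d_MF_l\wedge\omega^{n-1}.
$$
By Stokes' theorem on $N$ we get
$$
\iota_N^*\tilde\beta(\partial_i,\partial_l)
=\binom{n+1}2\int_N(F_i\,d_MF_l-F_l\,d_MF_i)\wedge\omega^{n-1}
=n(n+1)\,\psi_N(F_i,F_l),
$$
which is the assertion.
\end{proof}

\section{Periods}

Let $\psi$ be a cocycle on $\goe$ with values in a finite dimensional space
$\zoe$. Its period homomorphism is
$$
\per_\psi:\pi_2(G)\to\zoe,\qquad\per_\psi(\sigma):=\int_{S^2}\sigma^*\psi^l,
$$
where $\sigma$ is a smooth representative, see \cite{N02}. The image is called
the period group. A coboundary gives an exact form, so only the class of $\psi$
matters. We write $\per_a$ for the period homomorphism of $\psi_a$.

A smooth map $\sigma:S^2\to G$ also defines a bundle $P_\sigma\to S^3$ with
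fiber $M$. Write $S^3=D\cup D'$ as a union of two balls and glue
$(z,x)\in\partial D\times M$ to $(z,\sigma_z(x))\in\partial D'\times M$. We
orient $P_\sigma$ like $D\times M$ and identify $M$ with a fiber over $D'$. With
integral or real coefficients there is the Wang sequence
\begin{equation}\label{wang}
\cdots\to H^{j-3}(M)\to H^j(P_\sigma)\to H^j(M)
\xrightarrow{\ \theta\ }H^{j-2}(M)\to\cdots,
\end{equation}
in which $\theta$ is a derivation. Consequently every $a\in H^1(M)$ has a unique
extension $\hat a$ to $P_\sigma$. A class $w\in H^2(M)$ extends if and only if
$\theta(w)=0$, and its extension $\hat w$ is again unique.

\begin{theo}\label{period}
The class $[\omega]$ extends to a class $\hat\omega\in H^2(P_\sigma;\R)$, and for
all $a\in H^1(M;\R)$ we have
$$
\per_a(\sigma)=\frac1{n(n+1)}
\bigl\langle\hat a\cup\hat\omega^{n+1},[P_\sigma]\bigr\rangle.
$$
\end{theo}

\begin{proof}
Both sides are linear in $a$. So we may assume that $a=[\alpha]$ with $\alpha$
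dual to a hypersurface $N$. Proposition~\ref{trans} with $B=S^2$ gives
\begin{equation}\label{sweep}
n(n+1)\per_a(\sigma)=\int_{S^2\times N}\beta=\int_{S^2\times M}\alpha\wedge\beta,
\end{equation}
where the second equality holds because $\beta$ is closed.

Every $\sigma_z$ is isotopic to the identity and $H^1(S^2\times M)=H^1(M)$.
Therefore $\Phi^*\alpha=\alpha+dh$ for a function $h$ on $S^2\times M$. Extend
$F$ and $h$ radially, and choose a function $\rho$ on $D$ which is $1$ near
$\partial D$ and $0$ near the center. On $D\times M$ put
$$
\Omega:=\omega-d(\rho F)\quad\text{and}\quad A:=\alpha+d(\rho h),
$$
and on $D'\times M$ put $\Omega:=\omega$ and $A:=\alpha$. By Lemma~\ref{pull}
these are closed smooth forms on $P_\sigma$. They represent extensions of
$[\omega]$ and $a$.

On $D'\times M$ we have $\Omega^{n+1}=0$. On $D\times M$ the form
$$
\bar\beta:=\rho F\wedge\sum_{j=0}^n\omega^{n-j}\wedge\Omega^j
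$$
has boundary value $\beta$ and satisfies $d\bar\beta=-\Omega^{n+1}$. Hence
$$
\int_{P_\sigma}A\wedge\Omega^{n+1}
=\int_{D\times M}d(A\wedge\bar\beta)
=\int_{S^2\times M}(\alpha+dh)\wedge\beta
=\int_{S^2\times M}\alpha\wedge\beta.
$$
Comparison with \eqref{sweep} completes the proof.
\end{proof}

\begin{rema}
The class $\hat\omega$ is the coupling class, and numbers of this kind are
standard invariants of Hamiltonian bundles, see \cite{Re97} and \cite{LM03}.
What Theorem~\ref{period} adds is that these particular ones are the periods of
Roger's cocycles.
\end{rema}

The next proposition says what the periods have to do with integrability. It is
a form of Neeb's theorem, and the obstruction goes back to van Est and Korthagen
\cite{EK64}.

\begin{prop}\label{crit}
Let $\psi$ be a $\zoe$--valued cocycle with period group $\Pi$, and let
$\hat\goe=\goe\oplus_\psi\zoe$ be the associated central extension.
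\begin{enumerate}
\item\label{crit-i}
For a discrete subgroup $\Gamma\subseteq\zoe$, the extension $\hat\goe$
integrates to a central Lie group extension of $G$ by $\zoe/\Gamma$ if and only
if $\Pi\subseteq\Gamma$.
\item\label{crit-ii}
There is a regular Lie group with Lie algebra $\hat\goe$ if and only if $\Pi$ is
discrete.
\end{enumerate}
\end{prop}

\begin{proof}
With the universal cover $\tilde G$ in place of $G$, statement \eqref{crit-i} is
proved in \cite[Section~7]{N02}. An extension of $G$ pulls back to $\tilde G$.
Conversely let $\hat G\to\tilde G$ be an extension and let $C\subseteq\hat G$ be
the preimage of $\pi_1(G)$. For $g\in C$ the automorphism $\Ad_g$ induces the
identity on $\goe$ and on $\zoe$. It thus differs from the identity by a linear
map $\goe\to\zoe$ vanishing on commutators, and this map is zero because $\goe$
is perfect. So $C$ is central in the connected group $\hat G$. As $\zoe/\Gamma$
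is divisible, $C\to\pi_1(G)$ splits. The image of a splitting is a discrete
central subgroup, and the quotient by it is the required extension of $G$.

If $\Pi$ is discrete, the group provided by \eqref{crit-i} is regular, being an
extension of regular groups \cite[\S38]{KM97}. Conversely suppose $H$ is regular
with Lie algebra $\hat\goe$. Represent an element of $\pi_2(G)$ by a smooth map
$\sigma:\R^2\to G$ which equals the identity outside a compact subset of
$(0,1)^2$. Let $F=F_1\,ds+F_2\,dt$ be its logarithmic derivative and set
$$
\zeta:=-\Bigl(\int_0^s\psi(F_1,F_2)(s',t)\,ds'\Bigr)dt.
$$
The $\hat\goe$--valued form $(F,\zeta)$ satisfies the Maurer--Cartan equation.
By regularity it is the logarithmic derivative of a map $\R^2\to H$, see
\cite[\S40]{KM97}. Along three sides of the unit square this map is constant.
Along the side $s=1$ it changes by the factor $\exp(-\per_\psi(\sigma))$. Thus
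$\exp$ is trivial on $\Pi$. But $\exp:\zoe\to H$ has injective differential at
$0$ and $\zoe$ is finite dimensional, so this map is injective near $0$. Hence
$\Pi$ is discrete.
\end{proof}

Accordingly we call a cocycle, its class, or its extension \emph{integrable} if
the period group is discrete.

\section{Rational symplectic forms}

The periods of $\omega$ on $H_2(M;\Z)$ form a finitely generated subgroup of
$\R$. Let $t_1,\dotsc,t_l$ be a basis of this subgroup.

\begin{lemm}\label{mono}
If $a$ is integral, then $n(n+1)\per_a$ takes its values in the group generated
by the monomials of degree $n+1$ in $t_1,\dotsc,t_l$.
\end{lemm}

\begin{proof}
We can write $[\omega]=\sum_it_iw_i$ with $w_i\in H^2(M;\Z)$. The numbers
$\theta(w_i)\in H^0(M;\Z)$ in \eqref{wang} are integers. Since $[\omega]$ extends
to $P_\sigma$, they satisfy $\sum_it_i\theta(w_i)=0$, so they all vanish. Hence
each $w_i$ has an integral extension, and $\hat\omega=\sum_it_i\hat w_i$ by
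uniqueness. The class $\hat a$ is integral as well. Now expand the formula of
Theorem~\ref{period}.
\end{proof}

The class $[\omega]$ is a multiple of an integral class precisely when $l=1$. In
this case Lemma~\ref{mono}, applied to a basis of $H^1(M;\Z)$, and
Proposition~\ref{crit} yield

\begin{theo}\label{rational}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$.
\begin{enumerate}
\item
If $[\omega]$ is integral, then for every integral class $a\in H^1(M;\R)$ the
cocycle $n(n+1)\psi_a$ integrates to a central extension of $\Ham(M,\omega)$ by
$\R/\Z$.
\item
If $[\omega]$ is a real multiple of an integral class, then the universal central
extension of $\goe$ integrates to a central extension of $\Ham(M,\omega)$ by a
torus of dimension $b_1(M)$.
\end{enumerate}
\end{theo}

\begin{rema}
For integral $[\omega]$ these extensions can be pulled back to the identity
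component of the quantomorphism group, which is the group considered in
\cite{JV18}. The condition $a\cup[\omega]=0$ is therefore not needed there
either. The factor $n(n+1)$ cannot be dropped or decreased when $n=2$, see
Example~\ref{sharp}.
\end{rema}

\section{Loops of Hamiltonian diffeomorphisms}

Let $(W,\omega_W)$ and $(Q,\omega_Q)$ be closed connected symplectic manifolds,
and fix a smooth map $q:W\to\R/\Z$. Define a vector field $Y$ on $W$ by
$i_Y\omega_W=dq$. Its flow $\Fl$ preserves both $\omega_W$ and $q$.

For a smooth loop $\gamma:\R/\Z\to\Ham(Q,\omega_Q)$, let $f(q,x)\,dq$ be its left
logarithmic derivative, with $f(q,\cdot)$ of zero integral. Set
\begin{equation}\label{phi}
\varphi_\gamma(y,x):=\bigl(\Fl_{f(q(y),x)}(y),\ \gamma_{q(y)}(x)\bigr),
\qquad(y,x)\in W\times Q.
\end{equation}
Since $q$ is preserved, this is a diffeomorphism. It is a variant of the usual
suspension of a Hamiltonian loop.

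\begin{lemm}\label{loop}
The map $\varphi_\gamma$ preserves $\omega_W+\omega_Q$. If $\gamma^t$ is a smooth
path of loops, then $\varphi_{\gamma^t}$ is a Hamiltonian isotopy. In particular
$\varphi_\gamma$ is Hamiltonian for contractible $\gamma$.
\end{lemm}

\begin{proof}
Write $h\,dt+f\,dq$ for the logarithmic derivative of $(t,q)\mapsto\gamma^t_q$.
The map $(s,y)\mapsto\Fl_s(y)$ pulls $\omega_W$ back to $\omega_W+ds\wedge dq$.
Combining this with Lemma~\ref{pull}, we see that
$(t,y,x)\mapsto\varphi_{\gamma^t}(y,x)$ pulls $\omega_W+\omega_Q$ back to
$$
\omega_W+d(f\,dq)+\omega_Q-d(h\,dt+f\,dq)=\omega_W+\omega_Q-d(h\,dt).
$$
So each $\varphi_{\gamma^t}$ is symplectic, and the left logarithmic derivative
with respect to $t$ has the Hamiltonian function $h(t,q(y),x)$.
\end{proof}

Replacing $f$ by $sf$ in \eqref{phi}, with $0\leq s\leq1$, deforms
$\varphi_\gamma$ through diffeomorphisms to the gauge transformation
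\begin{equation}\label{gauge}
(y,x)\mapsto(y,\gamma_{q(y)}(x)).
\end{equation}
The deformation depends smoothly on $\gamma$. Hence a family of maps
$\varphi_\gamma$ and the corresponding family \eqref{gauge} define isomorphic
smooth bundles when used as clutching functions.

As a first application we turn spheres in $G$ into loops, where holomorphic
curves are available. We need the following consequence of the invertibility of
the Seidel element, see \cite{S97}, \cite{LMP99} and \cite[Section~11.4]{MS12}.

\smallskip
\emph{Let $M'$ be a closed connected symplectic manifold whose form vanishes on
$\pi_2(M')$, and let $E\to S^2$ be the bundle clutched by a loop in $\Ham(M')$.
Then there are a closed connected oriented manifold $\mathcal M$ with
$\dim\mathcal M=\dim M'$ and a map $\ev:S^2\times\mathcal M\to E$ over $S^2$ of
non-zero degree.}
\smallskip

Indeed, the fibers contain no holomorphic spheres. So the moduli spaces of
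holomorphic sections are compact, and the quantum product of $M'$ is the
intersection product. A unit for this product has a non-zero component along
$[M']$. One takes for $\mathcal M$ a component of a moduli space which
contributes to it.

\begin{theo}\label{asph}
If $\omega$ vanishes on $\pi_2(M)$, then $\per_a=0$ for all $a\in H^1(M;\R)$.
Thus every $\psi_a$ integrates to a central extension of $\Ham(M,\omega)$ by $\R$,
and the universal central extension is integrable.
\end{theo}

\begin{proof}
Given $\sigma:S^2\to G$ preserving base points, compose it with the collapse map
$S^1\times S^1\to S^2$. This produces a loop of loops $\gamma^t_q$. Apply
Lemma~\ref{loop} with $Q=M$ and with $W=T^2$, the latter having coordinates
$(q,p)$. We obtain a loop $t\mapsto\varphi_{\gamma^t}$ of Hamiltonian
diffeomorphisms of $M':=T^2\times M$. Let $E\to S^2$ be the bundle it defines.

By \eqref{gauge} we have $E\cong P'\times S^1$, where $p$ is the coordinate on the
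last factor and $P'\to S^2\times S^1$ is the bundle with fiber $M$ clutched by
$\gamma^t_q$. The bundle $P'$ is the pull back of $P_\sigma$ along a map
$S^2\times S^1\to S^3$ of degree $\pm1$. Denote the pull backs of $\hat a$ and
$\hat\omega$ to $E$ by the same symbols. Theorem~\ref{period} gives
\begin{equation}\label{onE}
n(n+1)\per_a(\sigma)
=\pm\bigl\langle[dp]\cup\hat a\cup\hat\omega^{n+1},[E]\bigr\rangle.
\end{equation}

The symplectic form of $M'$ vanishes on $\pi_2(M')$, so we have a map
$\ev:S^2\times\mathcal M\to E$ as above. Let $v$ generate $H^2(S^2)$. By the
K\"unneth formula
$$
\ev^*\hat a=a_0\quad\text{and}\quad\ev^*\hat\omega=w_0+cv,
$$
with $c\in\R$ and $a_0,w_0\in H^*(\mathcal M;\R)$. Restriction to one fiber shows
that $a_0$ and $w_0$ are the pull backs of $a$ and $[\omega]$ along a map
$\mathcal M\to M'\to M$. As $\dim M=2n$, this implies $a_0w_0^n=0$, whence
$$
\ev^*(\hat a\,\hat\omega^{n+1})=a_0w_0^{n+1}+(n+1)c\,v\,a_0w_0^n=0.
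$$
The degree of $\ev$ is non-zero, so \eqref{onE} vanishes. The remaining
statements follow from Proposition~\ref{crit}.
\end{proof}

\section{Products with spheres}

Let $(W,\omega_W)$ be a closed connected symplectic manifold of dimension
$2m\geq2$ and let $r\geq1$. In this section
$$
M=W\times(S^2)^r,\qquad n=m+r,
$$
carries a product form for which the spheres have areas
$\lambda_1,\dotsc,\lambda_r>0$. Note that $H^1(M)=H^1(W)$. We use the
abbreviations
$$
(a,b):=\bigl\langle a\cup b\cup[\omega_W]^{m-1},[W]\bigr\rangle
\quad\text{and}\quad
\kappa:=\frac{(n-1)!}{6\,(m-1)!}\,\lambda_1\cdots\lambda_r.
$$

Let $x_i\in H^2(M;\Z)$ be the generator coming from the $i$--th sphere, and
consider any $\sigma:S^2\to G$. From $0=\theta(x_i^2)=2\theta(x_i)x_i$ we get
$\theta(x_i)=0$. So $x_i$ extends to $\hat x_i\in H^2(P_\sigma;\Z)$. The square
$\hat x_i^2$ vanishes on the fiber. By \eqref{wang} there is a class
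$b_i\in H^1(W;\Z)$ with
\begin{equation}\label{square}
\hat x_i^2=u\cup\hat b_i,
\end{equation}
where $u$ is the pull back of the generator of $H^3(S^3;\Z)$.

\begin{lemm}\label{compute}
Suppose the projection $M\to W$ extends, up to homotopy, to a map
$\pi:P_\sigma\to W$. Then, with a sign independent of $\sigma$ and $a$,
$$
\per_a(\sigma)=\pm\kappa\sum_{i=1}^r\lambda_i^2\,(a,b_i).
$$
\end{lemm}

\begin{proof}
By uniqueness of extensions we have $\hat a=\pi^*a$ and
$\hat\omega=\pi^*[\omega_W]+\sum_i\lambda_i\hat x_i$. Expand
$\hat a\,\hat\omega^{n+1}$. Terms containing $\pi^*[\omega_W]^m$ vanish, since
$a\cup[\omega_W]^m=0$ on $W$. The other terms have degree at least $r+2$ in the
$\hat x_i$.

By \eqref{square} and $u^2=0$, a monomial in the $\hat x_i$ is zero if two
exponents exceed $1$, or if one exponent exceeds $3$. The only monomials of
degree at least $r+2$ which remain are $\hat x_i^2\,\hat x_1\cdots\hat x_r$. Thus
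$$
\hat a\,\hat\omega^{n+1}
=\frac{(n+1)!}{3!\,(m-1)!}\,\lambda_1\cdots\lambda_r\sum_{i=1}^r\lambda_i^2\;
\hat a\,u\,\hat b_i\,\pi^*[\omega_W]^{m-1}\,\hat x_1\cdots\hat x_r.
$$
Because of the factor $u$, evaluation on $[P_\sigma]$ reduces to evaluation on the
fiber. The $i$--th product of classes gives $\pm(a,b_i)$. It remains to divide
by $n(n+1)$, according to Theorem~\ref{period}.
\end{proof}

\begin{lemm}\label{realize}
For every index $i$ and every $b\in H^1(W;\Z)$ there is a map $\sigma:S^2\to G$
satisfying the hypothesis of Lemma~\ref{compute}, with $b_i=\pm b$ and $b_j=0$ for
$j\neq i$.
\end{lemm}

\begin{proof}
Choose $q:W\to\R/\Z$ with $[dq]=b$, and a smooth map
$g:S^2\times\R/\Z\to\SU(2)$ of degree one. Let $\SU(2)$ act on $Q=(S^2)^r$ by
rotating the $i$--th factor. For each $z\in S^2$ the loop $g(z,\cdot)$ is
contractible. So Lemma~\ref{loop} shows that $\sigma_z:=\varphi_{g(z,\cdot)}$
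defines a smooth map $S^2\to G$.

Clutching with $g$ gives an $\SU(2)$--bundle over $S^3\times S^1$ whose second
Chern number is $\pm1$. Let $V$ be the pull back to $S^3\times W$ of the
associated vector bundle of rank two. Then $c_1(V)=0$ and $c_2(V)=\pm u\cup b$.
By \eqref{gauge},
$$
P_\sigma\cong\mathbb P(V)\times(S^2)^{r-1},
$$
and this space projects to $W$. The class $\hat x_i$ is the hyperplane class of
$\mathbb P(V)$, so $\hat x_i^2=-c_2(V)$. The other $\hat x_j$ come from the
product factors and have square zero.
\end{proof}

If $W$ is aspherical, the hypothesis of Lemma~\ref{compute} holds for all
$\sigma$, because $\pi_1(P_\sigma)=\pi_1(M)=\pi_1(W)$. We have thus proved

\begin{prop}\label{group}
The image of the homomorphism $\pi_2(G)\to H^1(M;\R)^*$,
$\sigma\mapsto(a\mapsto\per_a(\sigma))$, contains the subgroup generated by the
functionals
$$
a\mapsto\kappa\,\lambda_i^2\,(a,b),\qquad1\leq i\leq r,\quad b\in H^1(W;\Z).
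$$
For aspherical $W$ the two groups coincide.
\end{prop}

This image is the period group of the universal central extension. If $W$ is
K\"ahler, the pairing $(\cdot,\cdot)$ is non-degenerate by the hard Lefschetz
theorem. Then for each $a\neq0$ there is an integral $b$ with $(a,b)\neq0$.
Moreover $\sum_i\Z\lambda_i^2$ is discrete precisely when all ratios
$\lambda_i^2/\lambda_j^2$ are rational. For $W=T^2$ the pairing is the
intersection form. Propositions~\ref{crit} and \ref{group} now give our last
result.

\begin{theo}\label{fail}
Let $M=W\times(S^2)^r$ be as above.
\begin{enumerate}
\item
Suppose $W$ is K\"ahler with $b_1(W)>0$, and $\lambda_i^2/\lambda_j^2\notin\Q$ for
some $i$ and $j$. Then no non-zero class in $H^2(\goe;\R)$ is integrable, and the
universal central extension of $\goe$ is not the Lie algebra of a regular Lie
group.
\item
For $W=T^2$, of any area, the universal central extension is integrable if and
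only if $\lambda_i^2/\lambda_j^2\in\Q$ for all $i$ and $j$. The period group of a
primitive integral class $a$ is
$$
\frac{r!}6\,\lambda_1\cdots\lambda_r\,
\bigl(\Z\lambda_1^2+\dots+\Z\lambda_r^2\bigr).
$$
\end{enumerate}
\end{theo}

\begin{exam}
Take $M=T^2\times S^2\times S^2$ with $\lambda_1=1$. For $\lambda_2=\sqrt2$ the
universal central extension is integrable, although no multiple of $[\omega]$ is
integral. For $\lambda_2=\sqrt[3]2$ it is not. Both kinds of values of
$\lambda_2$ are dense, and the first kind is countable. By varying $r$ and the
$\lambda_i$, and rescaling $a$, one obtains every finitely generated subgroup of
$\R$ as the period group of a Roger cocycle.
\end{exam}

\begin{exam}\label{sharp}
For $M=T^2\times S^2$ with both areas equal to $1$, a primitive integral class has
the period group $\frac16\Z$. Here $n(n+1)=6$, so the lattice in
Theorem~\ref{rational} consists of all classes which integrate to an extension by
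$\R/\Z$.
\end{exam}

\begin{rema}
Let $\mu_i$ be the equivariant moment map of the $i$--th sphere. The functions
$\langle\mu_i,\xi\circ q\rangle$, with $\xi:\R/\Z\to\mathfrak{su}(2)$, span
commuting copies of a loop algebra in $\goe$ when $q$ is onto. On the $i$--th copy
Roger's cocycle is the Kac--Moody cocycle at a level proportional to
$\lambda_i^2$. So the obstruction in Theorem~\ref{fail} is the classical one of
incommensurable levels \cite[Chapter~4]{PS86}, here occurring inside
$\Ham(M,\omega)$. Central extensions of the loop group of $\Ham(S^2)$ itself are
studied in \cite{JW26}.
\end{rema}

\begin{rema}
A smooth projective unitary representation of a connected Lie group determines a
central Lie group extension by $S^1$, see \cite{JN19}. For the manifolds in the
first part of Theorem~\ref{fail} its Lie algebra class must vanish. Every smooth
projective unitary representation of $\Ham(M,\omega)$ therefore lifts to a unitary
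representation of the universal cover, even though $H^2(\goe;\R)\neq0$.
\end{rema}

\end{document}
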